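\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\title{The Range of the Virtual Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that all but an exponentially small fraction of the virtual knots with classical crossing number $n$ need more than $n^{2}/137$ virtual crossings, and that none needs more than $(1/36+o(1))n^{2}$. The largest virtual crossing number that can occur with at most $n$ classical crossings is within $2n$ of the largest crossing number of a four-valent graph with at most $n$ vertices. Every positive integer up to this maximum, except possibly the last $O(n^{3/2})$, is the virtual crossing number of a knot with classical crossing number $n$. For knots of genus at most $g\le n$ the maximum has order $gn$.

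Quadratic growth was previously known, by a theorem of Manturov, for specially constructed families of knots.
\end{abstract}

\section{Introduction}

The idea behind this paper is to look at the {\em faces} of a virtual knot diagram, drawn on its surface. If there are no monogons, bigons or triangles, then the underlying curve can be obtained by smoothing from every other diagram of the same knot. The classical crossing number, the virtual crossing number and the genus of the knot can then be read from this one curve.

Manturov \cite{Ma} was the first to obtain quadratic growth from a reduction of this type. Using parity, he found an infinite family of virtual knots whose virtual crossing number is quadratic in the classical one. His argument needs all crossings to be odd, which he arranges by adding up to two crossings for each original one. Kauffman and Manturov \cite{KM} later gave another proof, based on the Kuperberg $sl(3)$ bracket, which applies in particular to diagrams without short cycles.

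The condition on faces is cheaper. Every connected simple four-valent graph can be made to satisfy it with no new vertices, a random diagram nearly satisfies it, and it is preserved by a sum under which virtual crossing numbers add exactly. These three facts give, respectively, our results on the maximal value, the typical value and the set of values of the virtual crossing number. They are collected in Theorem \ref{main}.

On the side of graphs, it is well known that large cuts force a large crossing number \cite{PSSz}. To get upper and lower constants which differ by a factor less than four, we compare both quantities with lengths on the round sphere.

{\bf Notational remark.} We write $cl(K)$, $vi(K)$ and $g(K)$ for the classical crossing number, the virtual crossing number and the genus of a virtual knot $K$. Graphs may have loops and multiple edges unless they are called simple; $v$ denotes the number of vertices and $cr$ the crossing number. For a set $S$ of vertices, $\partial S$ is the number of edges with exactly one end in $S$, and $s=|S|/v$ is the {\em density} of $S$.

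\section{Virtual Knots, Shadows and Crossing Numbers}

A {\em virtual knot} is a class of one-component plane diagrams, with classical and virtual crossings, under Reidemeister moves and detour moves. Our knots are unoriented. The numbers $cl(K)$ and $vi(K)$ are the least numbers of classical and of virtual crossings in a diagram of $K$; the two minima are taken separately. The genus $g(K)$ is the least genus of a closed oriented surface on which $K$ has a diagram without virtual crossings. Put
$$V(n)=\max\{vi(K): cl(K)\le n\},$$
and let $V(n,g)$ be the same maximum over knots with $g(K)\le g$.

The theorem of \cite{Ma} says that $\limsup V(n)/n^{2}>0$. Satoh and Tomiyama \cite{ST} showed that for all $0<m<n$ there is a knot with $cl=n$ and $vi=m$. The relation between $vi$ and the genus is asked about in the problem list \cite{FIKM}. We know of no earlier result on typical knots, or on the values of $vi$ in the quadratic range.

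\subsection{Shadows and Flat Knots}

A {\em rotation} at a vertex of a four-valent graph is a cyclic order of its four half-edges; it splits them into two opposite pairs. A {\em shadow} is a connected four-valent graph with a rotation at each vertex, such that the walk which always leaves a vertex along the opposite half-edge is an Euler circuit. The circle is also a shadow. The classical crossings of a virtual knot diagram, with over and under forgotten, are the vertices of its shadow.

For a shadow $\Gamma$, let $cr(\Gamma)$ be the least number of crossing points of a generic immersion $\Gamma\to\R^{2}$ which respects the rotations. By detour moves, $vi(K)\le cr(\Gamma)$ whenever $K$ has a diagram with shadow $\Gamma$.

A {\em face} of $\Gamma$ is a closed walk which, on arriving along a half-edge, always leaves along the next one in the rotation. Gluing a disc to each face turns $\Gamma$ into a curve on a closed oriented surface, whose genus we denote by $g(\Gamma)$. A face is {\em small} if its length is at most $3$. To {\em smooth} a vertex is to remove it and join its half-edges in two non-opposite pairs; a {\em smoothing} of $\Gamma$ is the result of doing this at some set of vertices.

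Two shadows are {\em equivalent} if they are related by Reidemeister moves with over and under ignored. The classes are called {\em flat knots}, and all diagrams of a virtual knot have equivalent shadows. A shadow is {\em minimal} if it has the least number of vertices in its class. The {\em non-increasing} moves are the decreasing first and second moves and the third move. Each of them takes place at a small face with distinct vertices.

The following theorem rests on work of Hass and Scott and of Ilyutko, Manturov and Nikonov. It was proved by Cahn \cite{Ca}; see also \cite{Fr} and \cite[Section 3]{Ch}.

\begin{thm}[\cite{Ca,Fr}]\label{mono}
If $\Gamma$ and $\Gamma'$ are equivalent shadows and $\Gamma'$ is minimal, then $\Gamma'$ is obtained from $\Gamma$ by non-increasing moves.
\end{thm}

\subsection{Rigid shadows and their sums}

Call a shadow {\em rigid} if it has at least one vertex and no small face. By Theorem \ref{mono}, a rigid shadow is the only minimal shadow in its class.

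Given shadows $\Gamma_{1},\Gamma_{2}$, choose one side of an edge in each, bring these two sides face to face, and replace the two parallel arcs by a pair of arcs crossing at a new vertex. The result is a shadow $\Gamma_{1}*\Gamma_{2}$. The two chosen faces merge and gain two corners. The faces on the other sides of the two edges gain one corner each, and the remaining faces do not change. So a sum of rigid shadows is rigid, and the genus is additive by Euler's formula. Moreover,
\begin{equation}\label{sum}
v(\Gamma_{1}*\Gamma_{2})=v(\Gamma_{1})+v(\Gamma_{2})+1,\qquad
cr(\Gamma_{1}*\Gamma_{2})=cr(\Gamma_{1})+cr(\Gamma_{2}).
\end{equation}
To see the second equality, draw the summands optimally side by side, with the chosen sides on the outer region; this gives one inequality. Smoothing the new vertex turns a drawing of the sum into a drawing of $\Gamma_{1}\sqcup\Gamma_{2}$, which gives the other.

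Let $T$ be the shadow of the virtual trefoil. It has two vertices, faces of lengths $2$ and $6$, and $cr(T)=g(T)=1$. To {\em repair} a face of $\Gamma$ is to form $\Gamma*T$ using this face and the bigon of $T$. A repair adds $3$ to $v$ and adds $1$ to both $cr$ and $g$. The repaired face is no longer small, and no new small face appears.

\subsection{Chord diagrams}

Fix $2n$ points on an oriented circle. A {\em labelled shadow} consists of $n$ chords pairing these points, together with a choice, for each chord, of one of the two rotations for which the circle goes straight through the corresponding vertex. A {\em labelled diagram} has in addition a sign on each chord. There are $2^{n}(2n-1)!!$ labelled shadows and
$$A_{n}=4^{n}(2n-1)!!$$
labelled diagrams. Each labelled diagram determines a virtual knot, and every knot with $cl=n$ arises in this way.

Put $\eps=10^{-7}$. We call a shadow with $n$ vertices {\em typical} if
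\begin{enumerate}
\item[(T1)] $\partial S\ge(0.88\,s(1-s)-\eps)\,n$ for every set $S$ of vertices;
\item[(T2)] $\partial S>\frac32|S|$ whenever $\eps\le s\le2\eps$;
\item[(T3)] there are at most $\eps n/12$ small faces.
\end{enumerate}

\subsection{Crossing numbers of four-valent graphs}

For a graph $G$ without rotations, $cr(G)$ is the ordinary crossing number. Let $M(n)$ be the largest crossing number of a connected simple four-valent graph with at most $n$ vertices, and put $M(n)=0$ for $n\le4$.

\begin{prop}\label{basic}
Let $G$ be a connected four-valent graph with $n\ge1$ vertices.
\begin{enumerate}
\item[(a)] If $\Gamma$ is a shadow with graph $G$, then $cr(G)\le cr(\Gamma)\le cr(G)+n$.
\item[(b)] $cr(G)\le cr(G-U)+8n|U|$ for every set $U$ of vertices.
\item[(c)] $cr(G)\le M(n)+n$.
\item[(d)] $M(n)\le M(n-1)+9n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take an optimal drawing of $G$. Of the six rotations at a vertex, one is the drawn one, four can be obtained with one extra crossing, and the reverse one with two. The costs of correcting the drawing and its mirror image thus add up to $2n$, so one of them is at most $n$.

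(b) We use a standard rerouting argument, cf.\ \cite{PT}. In an optimal drawing of any graph, join two given vertices by an arc $\alpha$ with as few crossings as possible. Suppose that $\alpha$ crosses an edge $\beta$ twice. Take two such crossings which are consecutive on $\alpha$, and let $\alpha',\beta'$ be the subarcs between them. Then $\alpha'$ has at least as many crossings with the other edges as $\beta'$ has, since otherwise we could improve the drawing by rerouting $\beta$. Rerouting $\alpha$ alongside $\beta'$ now saves a crossing, a contradiction. So $\alpha$ crosses each edge at most once. Hence each of the at most $4|U|$ edges missing from $G-U$ raises the crossing number by at most $2n$.

(c) If there is a loop, delete it and suppress its vertex. If there are two parallel edges, delete one and contract the other. Either step removes one vertex, keeps the graph connected and four-valent, and can be undone in a drawing with at most one extra crossing. We end with a simple graph or a circle.

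(d) In a graph realising $M(n)$, remove a vertex $x$ and join its half-edges in the two pairs given by an Euler circuit. The new graph is connected and four-valent, and contains the old one minus $x$. Apply (b) and (c).
\end{proof}

\section{The Main Theorem}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ for which the following holds.
\begin{enumerate}
\item $M(n)\le V(n)\le M(n)+2n$ for all $n$, and $V(n)\le(\frac1{36}+o(1))\,n^{2}$.

\item For all large $n$, among the virtual knots with $cl(K)=n$, the proportion of those with $vi(K)>\frac1{137}\,n^{2}$ is at least $1-e^{-cn}$.

\item For all positive integers $n,m$ with $m\le V(n)-Cn^{3/2}$ there is a virtual knot $K$ with $cl(K)=n$ and $vi(K)=m$.

\item $c\,gn\le V(n,g)\le C\,gn$ whenever $n\ge2$ and $1\le g\le n$.
\end{enumerate}
\end{thm}

We shall deduce the theorem from eight lemmas. The first two connect knots with graphs.

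\begin{lem}\label{smooth}
Let a virtual knot $K$ have a diagram with shadow $\Gamma$. Then $vi(K)\ge cr(\Gamma')$ for some minimal shadow $\Gamma'$ equivalent to $\Gamma$. If $\Gamma$ is rigid, then $cl(K)=v(\Gamma)$, $vi(K)=cr(\Gamma)$ and $g(K)=g(\Gamma)$.
\end{lem}

\begin{lem}\label{rigid}
Every connected simple four-valent graph is the graph of a rigid shadow.
\end{lem}

The next two estimate crossing numbers of graphs.

\begin{lem}\label{upper}
$M(n)\le(\frac1{36}+o(1))\,n^{2}$.
\end{lem}

\begin{lem}\label{cut}
Let $G$ be a connected four-valent graph with $n$ vertices, and let $a,b\ge0$. If $\partial S\ge a\,s(1-s)-b$ for every set $S$ of vertices, then
$$\sqrt{cr(G)}\ \ge\ \frac{\sqrt\pi}{4}\Bigl(0.2195\,a\,\frac{n-1}{n}-b\Bigr)-4\sqrt n .$$
\end{lem}

Three lemmas concern typical knots.

\begin{lem}\label{random}
The proportion of labelled shadows with $n$ vertices which are not typical is exponentially small in $n$. There is a constant $q$ such that, for large $n$, at least half of the labelled shadows have at most $q$ small faces.
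\end{lem}

\begin{lem}\label{cascade}
Let $\Gamma$ be a typical shadow with graph $G$ and $n\ge3/\eps$ vertices. Every shadow obtained from $\Gamma$ by non-increasing moves contains a subgraph $G-U$ with $|U|<\eps n$.
\end{lem}

\begin{lem}\label{count}
There are at least $n^{-O(1)}A_{n}$ virtual knots with $cl=n$, for large $n$.
\end{lem}

The last one provides summands with prescribed crossing numbers.

\begin{lem}\label{values}
(a) If $0\le m\le M(n)$, there is a shadow $\Gamma$, either rigid or a circle, with $v(\Gamma)\le n$ and $m-10n\le cr(\Gamma)\le m$.

(b) If $m\ge2$ and $n\ge3m+2$, there is a rigid shadow with $v=n$ and $cr=m$.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
{\em Part 1.} For $n\ge5$, put a rigid shadow $\Gamma$ on a graph realising $M(n)$, by Lemma \ref{rigid}. By Lemma \ref{smooth}, any knot with this shadow has $cl\le n$ and $vi=cr(\Gamma)\ge M(n)$. Conversely, if $cl(K)\le n$, then $vi(K)\le M(n)+2n$ by Proposition \ref{basic}(a),(c). Lemma \ref{upper} gives the last assertion.

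{\em Part 2.} Let $K$ have a diagram with $n$ classical crossings whose shadow is typical, and let $G$ be the graph of this shadow. Lemma \ref{smooth}, Theorem \ref{mono}, Lemma \ref{cascade} and Proposition \ref{basic}(b) give
$$vi(K)\ge cr(G-U)\ge cr(G)-8\eps n^{2}.$$
By (T1), Lemma \ref{cut} applies with $a=0.88n$ and $b=\eps n$. So for large $n$
$$\frac{vi(K)}{n^{2}}\ge\frac{\pi}{16}(0.19316-\eps)^{2}-8\eps-o(1)>0.00732>\frac1{137}.$$
Thus the number of knots with $cl=n$ and $vi\le n^{2}/137$ is at most the number of labelled diagrams whose shadow is not typical. By Lemma \ref{random} this is an exponentially small fraction of $A_{n}$. Now use Lemma \ref{count}.

{\em Part 3.} By enlarging $C$ we may assume that $n$ is large. The case $m=1$ is contained in \cite{ST}. Put $k=\lceil40\sqrt n\rceil$. By Parts 1 and 2, $M(k)\ge k^{2}/137-2k\ge10n$. By Part 1 and Proposition \ref{basic}(d),
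$$M(n-32k)\ge V(n)-2n-288kn\ge V(n)-Cn^{3/2}.$$
It therefore suffices to treat $2\le m\le M(n-32k)$.

Apply Lemma \ref{values}(a) twice. First choose $\Gamma_{1}$ with at most $n-32k$ vertices such that $r_{1}=m-2-cr(\Gamma_{1})$ lies in $[0,10n]$. Then choose $\Gamma_{2}$ with at most $k$ vertices such that $r_{2}=r_{1}-cr(\Gamma_{2})$ lies in $[0,10k]$. Since $31k-2\ge3(r_{2}+2)+2$, Lemma \ref{values}(b) gives a rigid $\Gamma_{3}$ with $cr(\Gamma_{3})=r_{2}+2$ for which the sum $\Gamma_{1}*\Gamma_{2}*\Gamma_{3}$, with any circle summands omitted, has exactly $n$ vertices. This sum is rigid and has crossing number $m$ by (\ref{sum}). Lemma \ref{smooth} gives the required knot.

{\em Part 4.} A diagram with the least number of classical crossings has the least genus \cite{Ma2,BR}. A graph of genus at most $g$ with $N$ vertices and maximal degree $d$ has crossing number $O(dgN)$ \cite{DV}. Apply this to the graph of such a diagram, subdivided so as to be simple. Together with Proposition \ref{basic}(a), this proves the upper bound.

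For the lower bound we first show that $V(2j,1)\ge j$. On the torus take a curve of class $(j,0)$ with $j-1$ double points and a simple curve of class $(0,1)$ meeting it $j$ times. Insert one more crossing between the two arcs leaving an intersection point. We get one curve with $2j$ double points; make them all positive crossings. The new crossing has index $\pm j$, the index being the intersection number of the two curves given by its oriented smoothing. If the crossings of index $i\ne0$ have a nonzero sum of signs, then $vi\ge|i|$ \cite{STa}. So $vi\ge j$, which settles all bounded $g$.

Now let $g$ be large, and put $k=\lfloor g/5\rfloor$ and $p=\lfloor\sqrt{n/(5k)}\rfloor\ge1$. Take a typical shadow $\Theta$ with $k$ vertices, and replace it on its surface by $p$ parallel copies. This gives a connected four-valent graph $H$, with a $p\times p$ grid in place of each vertex of $\Theta$. Its faces are the old faces and quadrilaterals. Insert the flat braid $\sigma_{1}\cdots\sigma_{p-1}$ along one edge of $\Theta$. We get a shadow with at most two more small faces than $\Theta$, hence at most $k$ small faces. Repairing them gives a rigid shadow $\Gamma$ with
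$$v(\Gamma)\le kp^{2}+p+3k\le n,\qquad g(\Gamma)\le2k\le g .$$
Also $cr(\Gamma)\ge cr(H)$, by (\ref{sum}) and because the braid can be smoothed away.

Let $S$ be a set of vertices of $H$ of density $s$. Choose one vertex in each grid, uniformly and independently. Let $S'$ be the set of vertices of $\Theta$ whose chosen vertex is in $S$. Its density has mean $s$ and variance at most $1/k$. For each edge of $\Theta$ which is not a loop, join the two chosen vertices by a path which follows this edge along the strand through the first of them, and then turns to the transverse strand through the second. A given edge of $H$ can lie on at most four of these paths, and on each with probability at most $1/p$. So $\E\,\partial S'\le4\,\partial S/p$, and (T1) gives
$$\partial S\ge\frac{kp}{4}\Bigl(0.88\,s(1-s)-\eps-\frac1k\Bigr).$$
As $H$ has $kp^{2}$ vertices and $k$ is large, Lemma \ref{cut} gives $cr(H)\ge(kp/100)^{2}\ge c\,gn$. Lemma \ref{smooth} finishes the proof.
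\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{smooth}]
We show that {\em every shadow $\Delta$ has a smoothing which is a minimal shadow equivalent to $\Delta$}. The device of tracing smoothings backwards through a monotone homotopy is known for curves on a fixed surface, see \cite{NC,MT}.

By Theorem \ref{mono} and induction, it is enough to check the following. Let $\Delta'$ be obtained from $\Delta$ by one non-increasing move, and let a shadow $\Theta'$ be a smoothing of $\Delta'$. Then some smoothing $\Theta$ of $\Delta$ is a shadow equivalent to $\Theta'$ with $v(\Theta)\le v(\Theta')$.

For the first and second moves, $\Delta'$ is itself a smoothing of $\Delta$, and we take $\Theta=\Theta'$. For the third move, smooth $\Delta$ outside the disc of the move in the same way as $\Delta'$. If all three vertices in the disc survive in $\Theta'$, we are done. Otherwise $\Theta'$ meets the disc in three arcs with at most two crossings. So in the pairing of the six ends given by these arcs, at most two pairs of arcs have linked ends.

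There are $14$ such pairings. Write the triangle of $\Delta$ as the flat braid $\sigma_{1}\sigma_{2}\sigma_{1}$. Smoothing a vertex replaces $\sigma_{i}$ by $1$ or by the cup-cap $e_{i}$. In this way we obtain
$$1,\ e_{1},\ e_{2},\ e_{1}e_{2},\ e_{2}e_{1};\qquad
\sigma_{1},\ \sigma_{2},\ \sigma_{1}e_{2},\ e_{2}\sigma_{1},\ e_{1}\sigma_{2},\ \sigma_{2}e_{1};$$
$$\sigma_{1}\sigma_{2},\ \sigma_{2}\sigma_{1},\ \sigma_{1}e_{2}\sigma_{1}.$$
These realise all $14$ pairings, with no closed component and with just one crossing for each linked pair. Systems of arcs in a disc with the same pairing are homotopic, so one of these smoothings gives the required $\Theta$.

Now take a diagram of $K$ with $vi(K)$ virtual crossings, and smooth it in the plane to a minimal shadow $\Gamma'$. No virtual crossing is created, so $cr(\Gamma')\le vi(K)$. If $\Gamma$ is rigid, it is the only minimal shadow in its class. Then every diagram of $K$, on the plane or on a surface, can be smoothed to $\Gamma$, and the three equalities follow.
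\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
An Euler circuit gives a shadow on the graph. As the graph is simple, all small faces are triangles. Choose a shadow with the fewest triangular faces.

Fix a vertex $x$ and keep the rotations at all other vertices. The two parts into which $x$ cuts the circuit pair up the half-edges at $x$. A rotation at $x$ gives a shadow unless its opposite pairs are exactly these pairs. Hence, for any numbering of the half-edges, at least one of the rotations $(1324)$ and $(1432)$ gives a shadow.

Draw an arrow $a\to b$ between half-edges at $x$ if the face walk leaving $x$ along $b$ returns along $a$ after exactly three edges. The arrows do not depend on the rotation at $x$. Triangular faces at $x$ correspond to arrows $a\to b$ for which $b$ follows $a$ in the rotation. Each half-edge has at most one incoming and one outgoing arrow, and there is no arrow $a\to a$. Nor can we have both $a\to b$ and $b\to a$, for then two half-edges at a neighbour of $x$ would each follow the other. So, after renumbering, either the arrows are among
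$$1\to2,\quad 2\to3,\quad 3\to4,\quad 3\to1,$$
or they form the cycle $1\to2\to3\to4\to1$. In the first case neither $(1324)$ nor $(1432)$ gives a triangular face at $x$. In the second case each gives at most one.

By our choice of shadow, every vertex therefore lies on at most one triangular face, and a vertex which lies on one has four arrows. Every face walk leaving such a vertex returns to it after three edges. Suppose that a triangular face runs along an edge from $x$ to $y$. Then the face walk which runs from $y$ to $x$ has the form $y,x,z,y,x,\dots$. This is a second triangular face at $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
We use a random geodesic drawing on the sphere, as Moon \cite{Mo} did for complete graphs. The vertices are placed by a Gaussian field of the kind used for cuts of regular graphs, see \cite{Ly}.

Let $G$ be a simple four-valent graph with at most $n$ vertices, and fix an integer $R\ge2$. Let $p_{x}(z)$ be the probability that a non-backtracking random walk from $x$, of length uniform in $\{1,\dots,R\}$, ends at $z$. Each walk of length $j$ has probability $1/(4R\,3^{j-1})$.

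Let $xy$ be an edge. For $1\le j<R$ there are $3^{j}$ walks of length $j$ from $x$ which do not start with $xy$. Match each of them with the walk from $y$ obtained by prefixing $yx$, and do the same with $x$ and $y$ exchanged. No walk is used twice, and matched walks have the same end. By the Cauchy--Schwarz inequality,
$$\sum_{z}\sqrt{p_{x}(z)p_{y}(z)}\ \ge\ 2\sum_{j=1}^{R-1}\frac{3^{j}}{4R\,3^{j-1/2}}=\frac{\sqrt3}{2}\cdot\frac{R-1}{R}.$$

Let $\xi_{z},\xi'_{z}$ be independent standard Gaussian vectors in $\R^{3}$, and put
$$X_{x}=\sum_{z}\sqrt{p_{x}(z)}\,\xi_{z}+R^{-1/2}\xi'_{x}.$$
Place $x$ at $X_{x}/|X_{x}|$ and draw the edges as shortest arcs. The vectors $X_{x}$ have a joint density, so the drawing is almost surely generic.

A random great circle separates two points at distance $d$ with probability $d/\pi$. By rotation invariance, the expected length of the edge $xy$ is thus $\pi$ times the probability that the first coordinates of $X_{x}$ and $X_{y}$ have different signs. It therefore equals $\arccos\theta$, where $\theta\ge\frac{\sqrt3}{2}\cdot\frac{R-1}{R+1}$ is the correlation of these coordinates. So it is at most $\pi/6+O(1/R)$.

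Two edges at distance more than $2R$ in $G$ are drawn independently, each with a rotation invariant law. Given their lengths $l$ and $l'$, they cross with probability $ll'/(2\pi^{2})$: the expected number of crossings is additive in each arc, and two great circles cross twice. There are $O(9^{R}n)$ other pairs of edges, and each crosses at most once. Hence
$$cr(G)\le2n^{2}\,\frac{(\pi/6+O(1/R))^{2}}{2\pi^{2}}+O(9^{R}n)
=\Bigl(\frac1{36}+O(1/R)\Bigr)n^{2}+O(9^{R}n).$$
Let first $n$ and then $R$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
We use the length--area method and Hersch's centring argument \cite{He}; compare the use of circle packings in \cite{SpT}.

Take an optimal drawing of $G$ on the sphere and regard the crossing points as vertices. The dual decomposition consists of quadrilaterals: one, $Q_{x}$, for each vertex $x$ of $G$, and one for each crossing point. Make each a unit Euclidean square. By uniformisation there is a conformal homeomorphism $\phi$ from the resulting surface to the unit sphere in $\R^{3}$. Its scaling factor $\rho$ satisfies $\int\rho^{2}=4\pi$.

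Choose independent uniform points $z_{x}\in Q_{x}$ and put $P_{x}=\phi(z_{x})$. Hersch's lemma says that a finite measure without atoms on the sphere can be moved by a M\"obius transformation so that its centre of mass is the origin. So we may assume that $\sum_{x}\E P_{x}=0$. Let $L$ be the sum of the spherical distances between $P_{x}$ and $P_{y}$ over the edges $xy$ of $G$.

An edge $xy$ corresponds to a strip of crossing squares, possibly empty, which leads from a side of $Q_{x}$ to a side of $Q_{y}$. Take the line along this strip at a uniformly random height, prolong it across $Q_{x}$ and $Q_{y}$, and join it to $z_{x}$ and $z_{y}$ by perpendicular segments. A segment across a square $Q$, parallel to a side and at uniform height, has an image of expected length $\int_{Q}\rho$. In all, we have used two such segments in each crossing square and parts of eight in each $Q_{x}$. By the Cauchy--Schwarz inequality,
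\begin{equation}\label{length}
\E L\le2\sqrt{4\pi\,cr(G)}+8\sqrt{4\pi n}.
\end{equation}

Now let $S$ be the set of those $x$ for which $P_{x}$ lies in an independent random hemisphere. Then $\E\,\partial S=\E L/\pi$. The inequality of Goemans and Williamson \cite{GW}, $d/\pi\ge0.878\,(1-\cos d)/2$ for $0\le d\le\pi$, gives
$$\E\,|S|(n-|S|)\ge0.878\sum_{\{x,y\}}\frac{1-\langle\E P_{x},\E P_{y}\rangle}{2}\ge0.2195\,n(n-1).$$
Here the sum is over pairs of distinct vertices, and the inner products add up to $-\frac12\sum_{x}|\E P_{x}|^{2}\le0$. By hypothesis, then, $\E L/\pi\ge0.2195\,a(n-1)/n-b$. Compare this with (\ref{length}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{random}]
For (T1) and (T2) we adapt the first moment estimate of Bollob\'as \cite{Bo} to chord diagrams. Put $h(s)=-s\ln s-(1-s)\ln(1-s)$.

Let $S$ consist of $k=sn$ chords, $0<k<n$. If their $2k$ ends form $r$ maximal runs on the circle, then $\partial S=2r$. There are at most $2n\binom{2k}{r}\binom{2n-2k}{r}$ sets of $2k$ points with $r$ runs. A given one is the set of ends of $k$ chords with probability
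$$\binom nk\Big/\binom{2n}{2k}\le\binom nk^{-1}\le(n+1)e^{-nh(s)}.$$
So, for $0<\lambda\le\frac12$, the probability that some $S$ of density $s$ has $\partial S\le4\lambda s(1-s)n$ is at most $n^{O(1)}e^{nF_{\lambda}(s)}$, where
$$F_{\lambda}(s)=2s\,h(\lambda(1-s))+2(1-s)\,h(\lambda s)-h(s).$$
Condition (T1) is automatic unless $\eps\le s\le1-\eps$. By compactness, it suffices to show that $F_{0.22}<0$ on $(0,1)$, which gives (T1), and that $F_{0.4}<0$ on $(0,2\eps]$, which gives (T2).

From $h\le\ln2$ and $h(x)\le x\ln(e/x)$ we get $F_{0.4}(s)\le s\,(3-0.2\ln\frac1s)$, which is negative for $s\le2\eps$.

For the other inequality put $t=1-2s$ and $w=4s(1-s)=1-t^{2}$. We have $h(x)=x(\ln\frac1x+\psi(x))$, where $\psi(x)=1-\sum_{j\ge1}\frac{x^{j}}{j(j+1)}$ is concave. Hence
\begin{align*}
F_{\lambda}(s)+h(s)&=\frac{\lambda w}{2}\Bigl(\ln\frac{4}{\lambda^{2}w}+\psi(\lambda s)+\psi(\lambda(1-s))\Bigr)\\
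&\le w\Bigl(2h(\lambda/2)+\frac\lambda2\ln\frac1w\Bigr).
\end{align*}
On the other hand, $h(s)=\sum_{j\ge1}\frac{1-t^{2j}}{2j(2j-1)}$, so
$$\frac{h(s)}{w}=\sum_{i\ge0}t^{2i}\sum_{j>i}\frac1{2j(2j-1)}\ge\ln2+\sum_{i\ge1}\frac{t^{2i}}{8i}=\ln2+\frac18\ln\frac1w .$$
Thus $F_{0.22}(s)\le w\,(2h(0.11)-\ln2)$. This is negative, because $2h(0.11)<0.6931<\ln2$.

We turn to small faces. Each of them meets at most $12$ faces, itself included. Each contains a cycle of length $j\le3$ which turns at each of its vertices: either the face itself or a loop. So if there are $12\ell$ small faces, there are $\ell$ vertex-disjoint cycles of this kind. Such a cycle is specified by $j$ directed arcs of the circle, in at most $(4n)^{j}$ ways, and it requires $j$ specified chords. Any $i\le n/2$ specified chords are all present with probability at most $n^{-i}$. Hence, for $\ell\le n/6$, the probability of having at least $12\ell$ small faces is at most $(4+4^{2}+4^{3})^{\ell}/\ell!$. Taking $\ell=\lfloor\eps n/144\rfloor$ gives (T3). Taking for $\ell$ a large constant gives the last assertion.
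\end{proof}

\begin{proof}[Proof of Lemma \ref{cascade}]
Follow the moves, keeping the names of the vertices; in a third move, distribute the three names arbitrarily. Let $U$ be the set of vertices of $G$ which have so far taken part in a move. The subgraph $G-U$ and the rotations at its vertices are unchanged. Let $e(U)$ be the number of edges {\em of $G$} with both ends in $U$.

Suppose that the face of the next move has $j\ge1$ vertices outside $U$. Its sides contain $2j$ half-edges at these vertices. In $G$, each of these half-edges either belongs to an edge leading to $U$, or belongs to an unchanged edge, whose other half is then also among the $2j$. So the number $b$ of half-edges of the first kind is even, and the move increases $e(U)$ by at least $j+b/2$.

If $b>0$, the increase is at least $j+1\ge\frac43j$. If $b=0$, it is at least $j\ge\frac43j-1$, and the face is one of the small faces of $\Gamma$; each of these is used in this way at most once. By (T3), at all times $e(U)\ge\frac43|U|-\eps n/12$, and so
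$$\partial U=4|U|-2e(U)\le\tfrac43|U|+\eps n/6 .$$
If $|U|$ ever reached $\eps n$, then at the first such moment we would have $|U|\le\eps n+3\le2\eps n$ and $\partial U\le\frac32|U|$, contrary to (T2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
By Lemma \ref{random}, at least half of the labelled shadows with $n-3q$ vertices can be made rigid by exactly $q$ repairs. The original shadow is recovered by deleting $3q$ chords, so each result arises at most $n^{O(1)}$ times. Thus there are at least $n^{-O(1)}2^{n}(2n-1)!!$ non-isomorphic rigid shadows with $n$ vertices. They are pairwise inequivalent, and all knots with these shadows have $cl=n$. It remains to show that, for a rigid $\Gamma$, at most $4n$ of the $2^{n}$ choices of signs give the same knot.

Let $\Sigma$ be the surface of $\Gamma$. By Lemma \ref{smooth}, it has minimal genus for all these knots. By Kuperberg's theorem \cite{Ku}, two diagrams of one virtual knot on a surface of minimal genus are related by an orientation-preserving homeomorphism, isotopies and Reidemeister moves on the surface.

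Build $\Sigma$ from unit squares dual to the vertices of $\Gamma$. By rigidity all cone angles are at least $2\pi$, so the universal cover is a CAT(0) space. The lifts of the curve $\Gamma$ are geodesic lines in it, and they cross at right angles. Therefore $\Gamma$ is not null-homotopic, two lifts cross at most once, and no three lifts cross pairwise.

In particular, no nontrivial deck transformation preserves each of two crossing lifts. So $\Sigma$ is not a torus, and hence has genus at least $2$. Also the class of $\Gamma$ is not a proper power $\gamma^{j}$. Otherwise its closed lift to the annular cover associated with $\gamma$ would have a double point, giving two crossing lifts preserved by $\gamma^{j}$. It follows that distinct lifts have disjoint pairs of ends on the circle at infinity, and that they cross exactly when their ends are linked.

Consider any knot diagram on $\Sigma$ whose curve is homotopic to $\Gamma$, or to its image under a homeomorphism. Fix one lift. The lifts whose ends are linked with its ends have pairwise unlinked ends, so the circle at infinity orders them linearly. For each of them, record the sum of the signs of its finitely many crossings with the fixed lift. The resulting doubly infinite sequence, up to shift and reversal, is invariant under isotopies, Reidemeister moves and orientation-preserving homeomorphisms. For a diagram with curve $\Gamma$, it is the $2n$-periodic sequence of signs met along the diagram. Such a sequence has at most $4n$ shifts and reversals, as required.
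\end{proof}

\begin{proof}[Proof of Lemma \ref{values}]
(a) For $5\le i\le n$ let $\Gamma_{i}$ be a rigid shadow on a graph realising $M(i)$, and for $0\le i\le4$ let $\Gamma_{i}$ be the circle. By Proposition \ref{basic}(a),(d),
$$cr(\Gamma_{i})\le M(i)+n\le M(i-1)+10n\le cr(\Gamma_{i-1})+10n .$$
Since $cr(\Gamma_{0})=0$ and $cr(\Gamma_{n})\ge m$, the last $\Gamma_{i}$ with $cr(\Gamma_{i})\le m$ will do.

(b) Put $k=n-3m\ge2$. The closure of the flat braid $\sigma_{1}\cdots\sigma_{k}$ is a shadow with $k$ vertices and $cr=0$. It has two monogons, a face of length $3$ across the edge of each monogon, and otherwise only faces of length $4$. Repairing the two monogons also lengthens the two faces of length $3$, so it makes the shadow rigid. After $m-2$ further repairs, made anywhere, we have $v=n$ and $cr=m$.
\end{proof}

\begin{re}
Two questions remain open. We have not shown that $V(n)/n^{2}$ converges, only that its limit points lie in $[\frac1{137},\frac1{36}]$. By Part 1, the existence and the value of the limit are exactly the same problem as for $M(n)/n^{2}$, which involves graphs only. Nor do we know whether the last $O(n^{3/2})$ integers below $V(n)$ all occur in Part 3.
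\end{re}

\end{document}
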